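# A short proof of the spectral asymptotics and Morse index theorem for the planar Choquard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Deng determined the asymptotics of the first four eigenpairs of the linearized planar Choquard equation at least-energy solutions with large exponent, and related the Morse indices to the Robin function. We give a short proof of all these results. One identity treats the second, third and fourth eigenpairs together, and no cutoff functions are needed. Apart from standard linear theory, the only input is the description of the solutions themselves by Gao, Li and Ma.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $0<\alpha<2$. Put
$$q=4-\alpha,\qquad c=\Big(\frac{(2-\alpha)q}{\pi}\Big)^{1/q},\qquad KF=|\cdot|^{-\alpha}*F .$$
Functions are extended by zero outside their domains. For $p>1$ we consider
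$$-\Delta u=u^pK(u^{p+1}),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
A solution has *least energy* if it minimizes
$$J(\psi)=\frac{\int|\nabla\psi|^2}{\big(\int|\psi|^{p+1}K(|\psi|^{p+1})\big)^{1/(p+1)}}$$
on $H^1_0(\Omega)\setminus\{0\}$. Equivalently, it minimizes the energy on the Nehari manifold.

The linearized eigenvalue problem is
$$-\Delta\phi=\lambda\big[p\,u^{p-1}K(u^{p+1})\,\phi+(p+1)\,u^pK(u^p\phi)\big],\qquad \phi\in H_0^1(\Omega). \tag{2}$$
The bracket defines a compact, symmetric, positive definite form on $H_0^1(\Omega)$. So the eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ obey the min–max principle. We take eigenfunctions $\phi_i$ orthogonal in $H^1_0$, with $\|\phi_i\|_\infty=1$. By elliptic regularity, $u\in C^2(\overline\Omega)$ and $\phi_i\in C^1(\overline\Omega)$.

The Morse index and augmented Morse index are
$$m(u)=\#\{i:\lambda_i<1\},\qquad m_0(u)=\#\{i:\lambda_i\le1\}.$$
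The solution is *nondegenerate* if they are equal.

Write the Dirichlet Green function as $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$. The Robin function is $R(x)=H(x,x)$.

Let $u_n$ solve (1) with $p=p_n\to\infty$, and let $x_n$ be a maximum point of $u_n$. We usually omit the index $n$. Set
$$M=u(x_n),\qquad \varepsilon=(pM^{2p})^{-1/q},\qquad \Omega_n=(\Omega-x_n)/\varepsilon .$$
For a function $F$ on $\Omega$, write $\tilde F(\xi)=F(x_n+\varepsilon\xi)$. On $\Omega_n$ define
$$w=\tilde u/M,\qquad v=p(w-1).$$
We call $(u_n)$ a *one-peak sequence* if the following hold.

* **(P1)** $x_n\to x_\infty\in\Omega$, $\ \nabla R(x_\infty)=0$, and $M\to\sqrt e$. In particular, $p\varepsilon\to0$.
* **(P2)** $v\to U:=-\frac q2\log(1+|\xi|^2/c^2)$ in $C^2_{\rm loc}(\mathbb R^2)$. The function $U$ solves $-\Delta U=e^UK(e^U)$.
* **(P3)** $pu\to2\pi q\sqrt e\,G(\cdot,x_\infty)$ in $C^1_{\rm loc}(\overline\Omega\setminus\{x_\infty\})$.

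The following result contains no spectral information. It is also the starting point of [1], where it appears as Theorem A.

**Theorem A** (Gao–Li–Ma [3, Theorems 1.1 and 1.2]). *Let $0<\alpha<1$, and assume:*

* *$(\mathcal H_1)$ the inradius of $\Omega$ is at least $\big(2\pi q\big/\int_{B_1}\!\int_{B_1}|x-y|^{-\alpha}dx\,dy\big)^{1/q}$;*
* *$(\mathcal H_2)$ for some $y\in\Omega$, we have $(x-y)\cdot\nu>0$ on $\partial\Omega$ and $\int_{\partial\Omega}\frac{d\sigma}{(x-y)\cdot\nu}<2\pi e$.*

*Then every sequence of least-energy solutions with $p_n\to\infty$ has a one-peak subsequence.*

In [3], (P3) is stated in the interior, together with the local boundedness of $pu$ in $\overline\Omega\setminus\{x_\infty\}$. That boundedness gives $|\Delta(pu)|\le CpM^{p+1}(C/p)^p\to0$ near $\partial\Omega$. Boundary estimates then give (P3) as stated here and in [1].

### The result

Let $\mu_1\le\mu_2$ be the eigenvalues of $D^2R(x_\infty)$. Put $m(x_\infty)=\#\{j:\mu_j<0\}$ and $m_0(x_\infty)=\#\{j:\mu_j\le0\}$. Choose signs so that $\phi_1(x_n)\ge0$ and $\phi_4(x_n)\ge0$.

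**Theorem 1.** *Let $0<\alpha<2$ and let $(u_n)$ be a one-peak sequence. Below, limits of rescaled eigenfunctions are in $C^1_{\rm loc}(\mathbb R^2)$, and limits of functions on $\Omega$ are in $C^1_{\rm loc}(\overline\Omega\setminus\{x_\infty\})$.*

**(a)** *We have $\lambda_1=\frac1{2p+1}$, $\ \phi_1=u/M$, and $\tilde\phi_1\to1$.*

**(b)** *For $i=2,3$,*
$$\lambda_i=1+3\pi c^2\mu_{i-1}\varepsilon^2+o(\varepsilon^2).$$
*Every subsequence has a further subsequence along which*
$$\tilde\phi_i\to\frac{a^i\cdot\xi}{c^2+|\xi|^2},\qquad \frac{\phi_i}{\varepsilon}\to2\pi\,a^i\cdot\nabla_yG(\cdot,x_\infty).$$
*Here $D^2R(x_\infty)a^i=\mu_{i-1}a^i$, $\ |a^i|=2c$, and $a^2\cdot a^3=0$.*

**(c)** *We have*
$$\lambda_4=1+\frac{3q}{2p}+o\Big(\frac1p\Big),\qquad \tilde\phi_4\to\frac{c^2-|\xi|^2}{c^2+|\xi|^2},\qquad p\phi_4\to-2\pi q\,G(\cdot,x_\infty).$$

**(d)** *For large $n$,*
$$1+m(x_\infty)\le m(u_n)\le m_0(u_n)\le1+m_0(x_\infty)\le2 .$$
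*If the $u_n$ have least energy, then $m(u_n)=1$ and $D^2R(x_\infty)$ is positive semidefinite. If in addition $x_\infty$ is a nondegenerate critical point of $R$, then it is a strict local minimum, and for large $n$ the solution $u_n$ is nondegenerate with $m(u_n)=m_0(u_n)=1$.*

The eigenfunction limits in (b) are taken along subsequences in [1] too (see the end of its Section 4). This is necessary, since the signs of $\phi_2,\phi_3$ are arbitrary, as is the choice of basis when $\lambda_2=\lambda_3$.

### Previous work and what is new

For least-energy solutions under the hypotheses of Theorem A, Theorem 1 is due to Chen, Chen and Deng [1, Theorems 1.1–1.4]. Theirs is the only earlier proof I know. It follows the scheme developed for local equations in [6, 5, 2].

That proof first shows $\lambda_2,\lambda_3\le1+C\varepsilon^2$ using truncated derivatives of $u$. This requires estimates for commutators of the cutoff with the Riesz kernel. It then treats $\lambda_4$ separately, with a logarithmic cutoff and a projection away from the earlier eigenfunctions. It also uses a Kelvin transform argument, boundary integral formulas for $R$, the nondegeneracy theorem of [4], and further pointwise estimates from [3].

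The contribution of this paper is a proof that needs none of these steps. There are three simplifications.

1. **No preliminary rate is needed.** We show only that $\lambda_2,\lambda_3,\lambda_4\to1$, using one test space. A single identity, (12), then separates translations from dilations and gives both sharp rates.
2. **Harmonic corrections replace cutoffs.** They do not change the Laplacian, so no commutators appear. The Hessian of $R$ is read off from their gradients at $x_\infty$.
3. **Compactness and nondegeneracy are elementary.** They follow from the barrier $1/|\xi|$ and from the inequality $4-\alpha<6$.

The proof also determines the amplitudes in (b) and (c), which [1] leaves unspecified. It applies to every one-peak sequence with $0<\alpha<2$. I do not claim to extend Theorem A itself to $\alpha\ge1$.

Several ingredients are known. Subtracting a harmonic extension is the usual projection in bubbling problems; see [7]. Identity (12) is an interior form of the Pohožaev-type identities in [1, 2]. The use of orthogonality to $u$ in (9) and the Taylor expansion of $G$ also come from those papers. Lemma 2 uses a standard logarithmic potential argument; compare [3, Section 4]. The case $\Lambda=1$ of Lemma 5 is contained in [4], where it is proved on the sphere with the Funk–Hecke formula. All of these are proved below in the form we need.

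## 2. Rescaling and two estimates

Throughout, $C$ is independent of $n$, the index $n$ is large, and $\langle\xi\rangle=1+|\xi|$. Define
$$\mathcal A\psi=w^{p-1}K(w^{p+1})\,\psi+\big(1+\tfrac1p\big)w^pK(w^p\psi),\qquad B(\psi,\chi)=\int\chi\,\mathcal A\psi .$$
The form $B$ is symmetric. On $\Omega_n$, equations (1) and (2) give
$$-\Delta v=f:=w^pK(w^{p+1}),\qquad -\Delta w=\frac{\mathcal Aw}{2p+1},\qquad -\Delta\tilde\phi_i=\lambda_i\mathcal A\tilde\phi_i. \tag{3}$$
In particular, the $\tilde\phi_i$ are $B$-orthogonal.

**Proof of Theorem 1(a).** By (3), $w$ is a positive eigenfunction with eigenvalue $1/(2p+1)$. If $\psi$ changes sign, then $B(|\psi|,|\psi|)>B(\psi,\psi)$. Hence every minimizer of $\int|\nabla\psi|^2/B(\psi,\psi)$ has one sign, and none is $B$-orthogonal to $w$. The first eigenspace is therefore spanned by $w$, for every $n$. Finally, $w=1+v/p\to1$ by (P2). ∎

The limiting operator and form are
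$$\mathcal A_\infty\psi=e^UK(e^U)\,\psi+e^UK(e^U\psi),\qquad B_\infty(\psi,\chi)=\int\chi\,\mathcal A_\infty\psi .$$
We say that $\psi_n\to\psi$ *boundedly* if $\psi_n\to\psi$ pointwise and $\sup_n\|\psi_n\|_\infty<\infty$.

**Lemma 2.** *For bounded $\psi$,*
$$(1+|v|)\,|\mathcal A\psi|\le C\|\psi\|_\infty\langle\xi\rangle^{-7/2}\quad\text{in }\Omega_n. \tag{4}$$
*If $\psi_n\to\psi$ and $\chi_n\to\chi$ boundedly, then $\mathcal A\psi_n\to\mathcal A_\infty\psi$ pointwise and $B(\psi_n,\chi_n)\to B_\infty(\psi,\chi)$.*

*Proof.* By (P3) and the divergence theorem, $\int f\to2\pi q=\int_{\mathbb R^2}(-\Delta U)$. Since $0\le w\le1$, every disc $D$ of radius $r$ satisfies
$$(2r)^{-\alpha}\Big(\int_Dw^{p+1}\Big)^2\le\int w^{p+1}K(w^{p+1})\le\int f\le C .$$
Summing over dyadic annuli gives $K(w^{p+1})\le C+C\sum_{k\ge0}2^{-k\alpha/2}$. Thus $0\le f\le C$.

By the maximum principle, $H\ge-C$ on $\Omega\times\Omega$ and $H(x_n,\cdot)\le C$. Green's formula for $v(\xi)=pw(\xi)-pw(0)$ therefore gives
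$$v(\xi)\le C+\frac1{2\pi}\int\log\frac{|\eta|}{|\xi-\eta|}\,f(\eta)\,d\eta .$$
Let $L\ge1$ and $|\xi|\ge2L$. For $|\eta|\le L$, the logarithm is at most $\log(2L/|\xi|)$. For every $\eta$, it is at most $\log(2|\xi|)+\log^+(1/|\xi-\eta|)$. As $f$ is bounded in $L^1\cap L^\infty$,
$$v(\xi)\le C_L-\frac1{2\pi}\Big(\int_{|\eta|\le L}f-\int_{|\eta|>L}f\Big)\log|\xi| .$$
By (P2), the bracket tends to $2\pi q$ as $n\to\infty$ and then $L\to\infty$. Since also $v\le0$, we get $e^v\le C_\beta\langle\xi\rangle^{-\beta}$ in $\Omega_n$ for each fixed $\beta<q$.

Now $w^{p-1}\le e^{(1-1/p)v}$, and $1+|v|\le C_\delta e^{-\delta v}$ for each $\delta>0$. Hence, again for each fixed $\beta<q$,
$$(1+|v|)\,w^{p-1}\le C_\beta\langle\xi\rangle^{-\beta}.$$
Choose $\beta\in(2,q)$ with $\beta+\alpha\ge7/2$. Splitting the convolution at $|\xi-\eta|=\langle\xi\rangle/2$ gives $K(\langle\cdot\rangle^{-\beta})\le C\langle\xi\rangle^{-\alpha}$. Since $|\mathcal A\psi|\le3\|\psi\|_\infty w^{p-1}K(w^{p-1})$, this proves (4).

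Finally, $w^{p-1}$, $w^p$ and $w^{p+1}$ tend to $e^U$ pointwise. The two limits follow by dominated convergence. ∎

**Lemma 3.** *There is a constant $C_0>0$ with the following property. Suppose $\psi\in C^1(\overline{\Omega_n})$ solves $-\Delta\psi=\lambda\mathcal A\psi$ weakly, with $0\le\lambda\le2$. If $L>0$ and $\{|\xi|\le L\}\subset\Omega_n$, then*
$$(1-C_0/L)\,\|\psi\|_\infty\le S:=\max\{|\psi(\xi)|:\ |\xi|\le L\ \text{ or }\ \xi\in\partial\Omega_n\}.$$

*Proof.* By (4), $|\Delta\psi|\le C_0\|\psi\|_\infty|\xi|^{-3}$. Since $\Delta|\xi|^{-1}=|\xi|^{-3}$, the maximum principle gives
$$|\psi|\le S+C_0\|\psi\|_\infty\big(L^{-1}-|\xi|^{-1}\big)\quad\text{in }\Omega_n\cap\{|\xi|>L\}.\qquad∎$$

## 3. Three exact solutions and their harmonic corrections

From now on, $j\in\{1,2\}$ and $k\in\{0,1,2\}$. Put
$$Y_0=\frac{c^2-|\xi|^2}{c^2+|\xi|^2},\qquad Y_j=\frac{2c\,\xi_j}{c^2+|\xi|^2},\qquad \rho=\frac{4c^2}{(c^2+|\xi|^2)^2}.$$
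The map $(Y_0,Y_1,Y_2)$ is an inverse stereographic projection to the unit sphere $S^2$, with area element $\rho\,d\xi$. Thus
$$-\Delta Y_k=2\rho Y_k,\qquad\int\rho=4\pi,\qquad\int\rho Y_k=0,\qquad\int\rho Y_kY_l=\tfrac{4\pi}3\delta_{kl}.$$

Dilations and translations give three functions
$$Z_0=w+\tfrac2q\,\xi\cdot\nabla v,\qquad Z_j=-\tfrac{2c}q\,\partial_jv,$$
which satisfy
$$-\Delta Z_k=\mathcal AZ_k\quad\text{in }\Omega_n. \tag{5}$$
To check this, note that $F=w^{p+1}$ belongs to $C_c^1(\mathbb R^2)$. Translation invariance and homogeneity of $K$ give $\partial_jKF=K\partial_jF$ and $\xi\cdot\nabla KF=K(\xi\cdot\nabla F)+(2-\alpha)KF$. Differentiating $-\Delta v=f$, we get
$$(-\Delta-\mathcal A)\,\partial_jv=0,\qquad(-\Delta-\mathcal A)(\xi\cdot\nabla v)=qf .$$
Also $(-\Delta-\mathcal A)w=-2f$. This proves (5).

Let $h_k$ be the harmonic function on $\Omega$ such that $\tilde h_k=Z_k$ on $\partial\Omega_n$.

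**Lemma 4.** *Uniformly on $\overline\Omega$, we have $h_0\to E_0$ and $h_j/\varepsilon\to E_j$, where the $E_k$ are harmonic and*
$$E_0(x_\infty)=-2,\quad\nabla E_0(x_\infty)=0,\qquad E_j(x_\infty)=0,\quad\nabla E_j(x_\infty)=2\pi c\,\nabla\partial_jR(x_\infty).$$
*Moreover, $Z_k\to Y_k$ boundedly.*

*Proof.* For $x\in\partial\Omega$ we have $\nabla_yG(x,y)=0$. Also $\partial_{x_j}+\partial_{y_j}$ annihilates $\log|x-y|$. So (P3) gives, uniformly on $\partial\Omega$,
$$h_0\to4\pi(x-x_\infty)\cdot\nabla_xG(x,x_\infty)=-2-4\pi(x-x_\infty)\cdot\nabla_xH(x,x_\infty),$$
$$h_j/\varepsilon\to-4\pi c\,\partial_{x_j}G(x,x_\infty)=4\pi c\,(\partial_{x_j}+\partial_{y_j})H(x,x_\infty).$$
The right-hand sides are harmonic in $\Omega$; call them $E_0$ and $E_j$. By the maximum principle, the convergence is uniform on $\overline\Omega$.

By symmetry, $\nabla_xH(y,y)=\frac12\nabla R(y)$. The function $(\partial_{x_j}+\partial_{y_j})H$ is also symmetric, and it equals $\partial_jR$ on the diagonal. Its $x$-gradient there is therefore $\frac12\nabla\partial_jR$. Since $\nabla R(x_\infty)=0$, the four stated values follow.

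By (P2), $Z_k\to Y_k$ locally uniformly. We have just seen that $Z_k$ is uniformly bounded on $\partial\Omega_n$. Lemma 3 with $L=2C_0$ now bounds it on $\Omega_n$. ∎

Passing to the limit in (5), and using $e^UK(e^U)=-\Delta U=\frac q2\rho$, we obtain
$$\mathcal A_\infty Y_k=2\rho Y_k,\qquad\mathcal A_\infty1=q\rho. \tag{6}$$
Hence the matrix of $B_\infty$ on $1,Y_0,Y_1,Y_2$ is
$$\operatorname{diag}\big(4\pi q,\tfrac{8\pi}3,\tfrac{8\pi}3,\tfrac{8\pi}3\big). \tag{7}$$

## 4. The limits of the second, third and fourth eigenpairs

**Lemma 5.** *Let $\Phi\ne0$ be a bounded solution of $-\Delta\Phi=\Lambda\mathcal A_\infty\Phi$ in $\mathbb R^2$, with $0\le\Lambda\le1$ and $\int\rho\Phi=0$. Then $\Lambda=1$ and $\Phi\in\operatorname{span}\{Y_0,Y_1,Y_2\}$.*

*Proof.* Regard $\Phi$ as a function on the punctured sphere. Both $\Phi$ and $\Delta_{S^2}\Phi=\rho^{-1}\Delta\Phi$ are bounded, because $|\mathcal A_\infty\Phi|\le\|\Phi\|_\infty\,q\rho$. So the puncture is removable and $\Phi\in H^2(S^2)$.

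Write $\Phi=Y+\Psi$, where $Y\in\operatorname{span}\{Y_k\}$ and $\Psi$ contains only spherical harmonics of degree at least two. These have eigenvalues at least $6$. By (6), $B_\infty(Y,\Psi)=0$. Test the equation with $\Psi$, and use $2\Psi(\xi)\Psi(\eta)\le\Psi(\xi)^2+\Psi(\eta)^2$ in the nonlocal term:
$$6\int\rho\Psi^2\le\int|\nabla\Psi|^2=\Lambda B_\infty(\Psi,\Psi)\le\int\Psi^2\mathcal A_\infty1=q\int\rho\Psi^2 .$$
Since $q<6$, we have $\Psi=0$. Then (6) gives $\Lambda=1$. ∎

**Proposition 6.** *Every subsequence has a further subsequence along which, for $i=2,3,4$,*
$$\lambda_i\to1,\qquad\tilde\phi_i\to\Phi_i=b^iY_0+\theta^i_1Y_1+\theta^i_2Y_2\quad\text{in }C^1_{\rm loc}(\mathbb R^2).$$
*The three vectors $(b^i,\theta^i)$ form an orthonormal basis of $\mathbb R\times\mathbb R^2$.*

*Proof.* Consider $w$ and the three functions
$$\psi_k=Z_k-\tilde h_k+h_k(x_n)\,w\in H_0^1(\Omega_n).$$
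By Lemma 4, $(w,\psi_0,\psi_1,\psi_2)\to(1,Y_0,Y_1,Y_2)$ boundedly. By Lemma 2, the matrix of $B$ on these four functions tends to (7). In particular, they are linearly independent. Moreover,
$$-\Delta w=\mathcal A\Big(\frac w{2p+1}\Big),\qquad-\Delta\psi_k=\mathcal A\Big(Z_k+\frac{h_k(x_n)\,w}{2p+1}\Big).$$
So, by Lemma 2 again, the matrix of the Dirichlet form tends to $\operatorname{diag}(0,\frac{8\pi}3,\frac{8\pi}3,\frac{8\pi}3)$. The min–max principle gives $\limsup\lambda_4\le1$.

By (4) and interior estimates, along a subsequence $\lambda_i\to\Lambda_i\in[0,1]$ and $\tilde\phi_i\to\Phi_i$ in $C^1_{\rm loc}$. Lemma 3 gives $\|\Phi_i\|_\infty\ge1-C_0/L$ for every $L$, so $\|\Phi_i\|_\infty=1$.

By Lemma 2, $-\Delta\Phi_i=\Lambda_i\mathcal A_\infty\Phi_i$, and the functions $1,\Phi_2,\Phi_3,\Phi_4$ are $B_\infty$-orthogonal. In particular, $\int\rho\Phi_i=0$. Lemma 5 gives $\Lambda_i=1$ and the stated form of $\Phi_i$.

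The coefficient vectors are orthogonal by (7). They have length one because the supremum of a linear function on $S^2$ is the length of its coefficient vector. ∎

## 5. Proof of Theorem 1(b) and (c)

Work along a subsequence given by Proposition 6. Fix $i\in\{2,3,4\}$ and drop this index. Put
$$g=-\Delta\tilde\phi=\lambda\mathcal A\tilde\phi\quad\text{in }\Omega_n,\qquad Q=\int g .$$
By Lemma 2 and (6),
$$g\to2\rho\Phi\ \text{ pointwise},\qquad(1+|v|)\,|g|\le C\langle\xi\rangle^{-7/2}. \tag{8}$$

### Step 1. The mass and first moment of $g$

We have $\int gw=\lambda B(\tilde\phi,w)=0$ and $w=1+v/p$. Dominated convergence and parity give
$$pQ=-\int gv\ \longrightarrow\ -2b\int\rho Y_0U=-2\pi q\,b\int_{-1}^1t\log\frac{1+t}2\,dt=-2\pi q\,b. \tag{9}$$
Here we used $U=\frac q2\log\frac{1+Y_0}2$ and the height $t=Y_0$ on the sphere. In the same way,
$$\int\xi_j\,g\ \longrightarrow\ 2\theta_j\int\rho Y_j\xi_j=8\pi c^3\theta_j\int_0^\infty\frac{s\,ds}{(c^2+s)^3}=4\pi c\,\theta_j. \tag{10}$$

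Let $F$ range over a bounded subset of $L^1(\Omega)$ whose elements are harmonic in a fixed disc about $x_\infty$. Then, uniformly in $F$,
$$\int g\tilde F=Q\,F(x_n)+4\pi c\,\varepsilon\,\theta\cdot\nabla F(x_n)+o(\varepsilon). \tag{11}$$
Indeed, these functions are bounded in $C^2(\{|x-x_n|\le r\})$ for some fixed $r>0$. Let $P$ be the first-order Taylor polynomial of $F$ at $x_n$. For $P$, formula (11) follows from (10). For the remainder, (8) gives
$$\int|g|\,|\tilde F-\tilde P|\le C\varepsilon^2\int_{|\xi|\le r/\varepsilon}\langle\xi\rangle^{-3/2}d\xi+C\varepsilon^{7/2}\varepsilon^{-2}\|F-P\|_{L^1(\Omega)}\le C\varepsilon^{3/2}.$$

### Step 2. The identity

The function $Z_k-\tilde h_k$ lies in $H_0^1(\Omega_n)$ and satisfies $-\Delta(Z_k-\tilde h_k)=\mathcal AZ_k$. Hence $\int g\,(Z_k-\tilde h_k)=B(\tilde\phi,Z_k)$. Since $\int gZ_k=\lambda B(\tilde\phi,Z_k)$, we obtain
$$\boxed{\ (\lambda-1)\,B(\tilde\phi,Z_k)=\int g\,\tilde h_k\ }\qquad(k=0,1,2). \tag{12}$$

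On the left, $B(\tilde\phi,Z_0)\to\frac{8\pi}3b$ and $B(\tilde\phi,Z_j)\to\frac{8\pi}3\theta_j$. On the right, apply (11) to $h_0$ and $h_j/\varepsilon$. These functions are harmonic, so their values and gradients at $x_n$ converge to those listed in Lemma 4. With $\tau=\frac{8\pi}3(\lambda-1)$, we get
$$\tau\,(b+o(1))=-(2+o(1))\,Q+o(\varepsilon), \tag{13}$$
$$\tau\,(\theta+o(1))=8\pi^2c^2\varepsilon^2\,D^2R(x_\infty)\,\theta+o(\varepsilon)\,Q+o(\varepsilon^2). \tag{14}$$

### Step 3. Two cases

*Suppose $b\ne0$.* Multiply (13) by $p$, and use (9) and $p\varepsilon\to0$. This gives $p\tau\to4\pi q$. Multiplying (14) by $p$ then gives $\theta=0$. Thus
$$(b,\theta)=(\pm1,0),\qquad\lambda=1+\frac{3q}{2p}+o\Big(\frac1p\Big). \tag{15}$$

*Suppose $b=0$.* Then $|\theta|=1$, and (13) gives $Q=o(|\tau|+\varepsilon)$. Substituting this in (14) gives
$$\tau\,(\theta+o(1))=8\pi^2c^2\varepsilon^2\big(D^2R(x_\infty)\,\theta+o(1)\big).$$
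Taking the scalar product with $\theta$ shows that $\tau/(8\pi^2c^2\varepsilon^2)$ has a finite limit $\mu$. Consequently,
$$D^2R(x_\infty)\,\theta=\mu\theta,\qquad\lambda=1+3\pi c^2\mu\,\varepsilon^2+o(\varepsilon^2),\qquad Q=o(\varepsilon). \tag{16}$$

The three vectors $(b^i,\theta^i)$ form an orthonormal basis. So exactly one of them satisfies (15), and the other two satisfy (16). Since $\varepsilon^2=o(1/p)$, the one satisfying (15) has the largest eigenvalue, and its index is $i=4$. Our choice of sign gives $b^4=\Phi_4(0)=1$.

The vectors $\theta^2,\theta^3$ form an orthonormal eigenbasis of $D^2R(x_\infty)$. Since $\lambda_2\le\lambda_3$, their eigenvalues are $\mu_1,\mu_2$, in that order. With $a^i=2c\,\theta^i$, this proves the eigenvalue expansions and the rescaled limits in (b) and (c).

### Step 4. The limits away from the peak

Green's formula reads $\phi(x)=\int G(x,x_n+\varepsilon\xi)\,g(\xi)\,d\xi$. Let $x$ range over a compact subset of $\overline\Omega\setminus\{x_\infty\}$. The functions $G(x,\cdot)$ and $\partial_{x_j}G(x,\cdot)$ are then harmonic in a fixed disc about $x_\infty$. They are bounded in $L^1(\Omega)$ by the standard estimate $G+|\nabla_xG|\le C/|x-y|$. So (11) gives
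$$\phi=Q\,G(\cdot,x_n)+4\pi c\,\varepsilon\,\theta\cdot\nabla_yG(\cdot,x_n)+o(\varepsilon)\quad\text{in }C^1_{\rm loc}(\overline\Omega\setminus\{x_\infty\}).$$
For $i=2,3$, we have $Q=o(\varepsilon)$ and $4\pi c\,\theta^i=2\pi a^i$. For $i=4$, we have $pQ\to-2\pi q$ and $p\varepsilon\to0$. This gives the remaining limits.

The eigenvalue expansions and the limits in (c) do not depend on the subsequence. They therefore hold along the whole sequence. ∎

## 6. Proof of Theorem 1(d)

We use the classical fact that $\Delta R>0$ (see [2, Lemma 2.1]), and include a proof. Fix $y\in\Omega$ and put
$$H_j(x)=\partial_{y_j}H(x,y),\qquad\Gamma_j(x)=\frac{x_j-y_j}{2\pi|x-y|^2}.$$
Then $\partial_{y_j}G=\Gamma_j-H_j$, and this vanishes on $\partial\Omega$. Differentiate Poisson's formula $H_j(z)=-\int_{\partial\Omega}H_j\,\partial_\nu G(\cdot,z)$ in $z_j$ at $z=y$:
$$\partial_{x_j}\partial_{y_j}H(y,y)=\int_{\partial\Omega}\big(H_j\partial_\nu H_j-\Gamma_j\partial_\nu\Gamma_j\big)=\int_\Omega|\nabla H_j|^2+\int_{\mathbb R^2\setminus\Omega}|\nabla\Gamma_j|^2>0 .$$
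Since $H$ is harmonic in each variable, $\Delta R(y)=2\sum_j\partial_{x_j}\partial_{y_j}H(y,y)>0$.

Thus $\mu_2>0$. By (a) and (b), for large $n$ we have $\lambda_1<1<\lambda_3$, and $\lambda_2-1$ has the sign of $\mu_1$ whenever $\mu_1\ne0$. This proves the chain of inequalities in (d).

Now suppose that $u$ has least energy. We have $\int\phi_2\,u^pK(u^{p+1})=\int\nabla u\cdot\nabla\phi_2=0$. Taylor's formula and (2) then give
$$\frac{J(u+t\phi_2)}{J(u)}=1+t^2\Big(1-\frac1{\lambda_2}\Big)\frac{\int|\nabla\phi_2|^2}{\int|\nabla u|^2}+o(t^2)\qquad(t\to0).$$
Minimality forces $\lambda_2\ge1$. Hence $m(u)=1$, and (b) gives $\mu_1\ge0$.

If $x_\infty$ is also nondegenerate, then $\mu_1>0$, so $x_\infty$ is a strict local minimum of $R$. By (b), $\lambda_2>1$ for large $n$. Hence $u_n$ is nondegenerate and $m(u_n)=m_0(u_n)=1$. ∎

Together with Theorem A, this proves Theorems 1.1–1.4 of [1] in full.

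## References

1. J. Chen, W. Chen, S. Deng, *Morse index and spectral asymptotics of least-energy solutions to the Choquard equation in planar domains*, arXiv:2609.37026 (2026).
2. F. De Marchis, M. Grossi, I. Ianni, F. Pacella, *Morse index and uniqueness of positive solutions of the Lane–Emden problem in planar domains*, J. Math. Pures Appl. 128 (2019), 339–378; arXiv:1804.03499.
3. J. Gao, X. Li, S. Ma, *Asymptotic behavior of the least energy solutions to the Choquard equation in dimension two*, arXiv:2508.02139 (2025).
4. J. Gao, X. Li, S. Ma, *Nondegeneracy of bubble solutions to the Choquard equation in two dimension*, arXiv:2508.02286 (2025).
5. F. Gladiali, M. Grossi, *On the spectrum of a nonlinear planar problem*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 191–222.
6. M. Grossi, F. Pacella, *On an eigenvalue problem related to the critical exponent*, Math. Z. 250 (2005), 225–256.
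7. O. Rey, *The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent*, J. Funct. Anal. 89 (1990), 1–52.
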